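\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\sqrt{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\renewcommand{\refname}{Bibliography}

\title{A short convergence proof for thresholding schemes\\ with bulk effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Laux and Swartz that the
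Ruuth--Wetton thresholding scheme converges to a distributional solution of
volume-preserving mean-curvature flow, provided the time-integrated energies converge.
A pointwise gradient bound in terms of the Gaussian isoperimetric function lets us treat
the diffused phase like an Allen--Cahn phase field. Compactness and the normal velocity
then come from the chain rule, and a single argument identifies the limits of the
curvature term and the velocity term. No intermediate time scale, local flatness of the
limit or elliptic regularity is needed. The same propositions give convergence for
motion with an external force and for grain growth in a polycrystal surrounded by air.

\medskip
\noindent\emph{Mathematics Subject Classification:} Primary 65M12; Secondary 35A15, 53E10.

\noindent\emph{Keywords:} Mean curvature flow; Thresholding; Volume constraint;
Gaussian isoperimetric function
\end{abstract}

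\section*{Introduction}

An interface driven by surface tension moves with normal velocity $V$ equal to its mean
curvature $H$. If the enclosed volume is conserved, as in models of coarsening, the law
becomes $V=H-\langle H\rangle$, where the brackets denote the average over the interface.
A bulk energy leads instead to $V=H+f$.

Merriman, Bence and Osher \cite{MBO} proposed to compute motion by mean curvature by
diffusing the characteristic function of a phase for a time $h$ and thresholding the
result at $\frac12$. Evans \cite{Evans} and Barles and Georgelin \cite{BG} proved
convergence using the comparison principle. Ruuth and Wetton \cite{RW} preserve the volume
by adjusting the threshold in each step, and for their scheme the comparison principle
fails. What survives is the minimizing movements structure found by Esedo\u{g}lu and Otto
\cite{EO}. Starting from it, Laux and Swartz \cite{LS} showed that the scheme converges to
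a distributional solution if the time-integrated energies converge, an assumption that
goes back to Luckhaus and Sturzenhecker \cite{LuSt}; see also \cite{MSS}. We reprove their
result, Theorem \ref{thm1} below, with the same hypotheses and the same conclusion.

\medskip

The main difficulty is that the Euler--Lagrange equation contains the product of an
approximate velocity and an approximate normal. The proof in \cite{LS} handles it by
adapting the work of Laux and Otto \cite{LO1}. That method introduces a mesoscopic time
scale $\alpha\h$, compares level sets along lines, estimates the errors by an energy
excess, and removes the excess by localization and De Giorgi's structure theorem. In
addition, \cite{LS} bounds the Lagrange multipliers by Calder\'on--Zygmund theory and
separates good from bad iterations. Softer arguments were later found by Laux and Otto
\cite{LO2,LO3}, and Kr\"amer \cite{Kr} extended the one in \cite{LO3} to volume
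constraints. These use De Giorgi's variational interpolation, and they lead to
dissipation inequalities rather than to the distributional equation.

\medskip

Our proof works with $u=G_{h/2}\ast\chi$, the phase diffused for half a time step. The
energy is the integral of $e=u(1-u)/\h$. If $I$ denotes the Gaussian isoperimetric
function, then
\[
 \nu^h:=\frac{\h\,\nabla u}{I(u)}
 \qquad\text{satisfies}\qquad
 |\nu^h|\le1\quad\text{and}\quad \nu^h e=\nabla F(u),
\]
where $F(0)=0$ and $F(1)$ is exactly the surface tension $1/\sqrt\pi$. Convergence of the
energies therefore forces $\nu^h$ to converge strongly to the normal, as one sees by
expanding a square. With $K'=2I$, the two nonlinear terms of the Euler--Lagrange equation
are
\[
 2\h\,\nabla u\otimes\nabla u=\nu^h\otimes\nabla K(u)
 \qquad\text{and}\qquad
 2\h\,\partial_t^hu\,\nabla u=\nu^h\,\partial_t^hK(u)+o(1),
\]
where $\partial_t^h$ is the difference quotient over one time step. Each is a strongly
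convergent factor times a derivative, so we can pass to the limit. The volume constraint
costs little. A reflection argument keeps all iterates in a fixed ball, whatever the
thresholds are, and testing with a dilation then bounds the multipliers. Apart from
general measure theory, the proof of Theorem \ref{thm1} uses only the basic properties of
$BV$ functions: compactness, lower semicontinuity and the estimate for translations.

\medskip

Several ingredients are borrowed, and we prove them where they are needed. The
variational setting is that of \cite{EO,LS}. The bound $|\nu^h|\le1$ is a form of an
inequality of Bakry and Ledoux \cite{BL}; it plays the role of Ilmanen's nonpositive
discrepancy \cite{Ilm}. Composing with a primitive is the trick of Modica and Mortola
\cite{MM}. Our passage to the limit is modeled on the treatment of the Allen--Cahn
equation by Luckhaus and Modica \cite{LM} and especially by Laux and Simon \cite{LSi}, who
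freeze the normal and control the error by a tilt excess; see also \cite{Laux}. Reflection
properties of volume-preserving flows were used by Feldman and Kim \cite{FK} and Kim and
Kwon \cite{KK}, and the way we deduce boundedness from them appears in Kwon and Liu
\cite[Proposition 3.4]{KL}. The contribution of this paper, which we have not found in the
literature, is that the Bakry--Ledoux bound makes the phase-field argument work for
thresholding, with the sharp constant and on the scale of a single time step.

Section \ref{sec:vol} contains the whole proof of the main theorem. Its compactness and
convergence statements do not refer to any particular scheme. In Sections \ref{sec:force}
and \ref{sec:crystal} we apply them to the other two schemes of \cite{LS}. In each of
these two cases we state one hypothesis that the proof in \cite{LS} uses but the theorem
there does not list; see Remarks \ref{rem:f} and \ref{rem:sigma}.

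\section{Volume-preserving mean-curvature flow}\label{sec:vol}

\subsection{Algorithm and notation}

Let $G_h(z)=(4\pi h)^{-d/2}\exp(-|z|^2/4h)$, $c_0=1/\sqrt\pi$ and $Q=(0,T)\times\R^d$. By
a \emph{phase} we mean the characteristic function of a bounded measurable subset of
$\R^d$. We assume $h\le1$, and constants $C$ never depend on $h$ or on the step $n$. By
scaling we normalize the prescribed volume to $1$.

\begin{algo}\label{algo1}
From a phase $\chi^{n-1}$ of volume $1$, compute $\chi^n$ as follows.
\begin{enumerate}
\item Convolution: $\phi:=G_h\ast\chi^{n-1}$.
\item Threshold value: choose $\lambda_n$ with $|\{\phi>\lambda_n\}|=1$.
\item Thresholding: $\chi^n:=\one_{\{\phi>\lambda_n\}}$.
\end{enumerate}
\end{algo}

The function $\phi$ is positive and real analytic and tends to zero at infinity, so its
level sets are null sets. Hence $\lambda_n\in(0,1)$ exists, $\chi^n$ is a phase, and the
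treatment of ties is irrelevant.

\begin{notn}
We set $\chi^h(t):=\chi^n$ for $t\in[nh,(n+1)h)$ and $\chi^h(t):=\chi^0$ for $t<0$, and we
write $\partial_t^hg(t):=(g(t)-g(t-h))/h$. To a phase $\chi$ we associate
\[
 u:=G_{h/2}\ast\chi,\qquad e:=\frac{u(1-u)}{\h}.
\]
In the same way $\tilde u$ belongs to $\tilde\chi$, and $u^h,e^h$ belong to $\chi^h$. Since
$G_h=G_{h/2}\ast G_{h/2}$, the energy and dissipation of \cite{EO,LS} are
\begin{align*}
 E_h(\chi)&:=\frac1\h\int(1-\chi)\,G_h\ast\chi\,dx=\int e\,dx,\\
 D_h(\chi-\tilde\chi)&:=\frac1\h\int(\chi-\tilde\chi)\,G_h\ast(\chi-\tilde\chi)\,dx
 =\frac1\h\int(u-\tilde u)^2\,dx.
\end{align*}
The limiting energy is $E(\chi):=c_0\int|\nabla\chi|$, and $\nu:=\nabla\chi/|\nabla\chi|$
is the inner normal.
\end{notn}

\begin{defn}[Volume-preserving motion by mean curvature]\label{def1}
A function $\chi\colon Q\to\{0,1\}$ with $\int_0^TE(\chi)\,dt<\infty$ is a \emph{solution
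of volume-preserving mean-curvature flow with initial data $\chi^0$} if there are
$V\in L^2(|\nabla\chi|\,dt)$ and $\Lambda\in L^2(0,T)$ such that
\begin{align}
 \int_0^T\!\!\int(\nabla\cdot\xi-\nu\cdot\nabla\xi\,\nu)\,|\nabla\chi|\,dt
 &=\int_0^T\!\!\int(V+\Lambda)\,\xi\cdot\nu\,|\nabla\chi|\,dt,\label{motion}\\
 \int_Q\partial_t\zeta\,\chi\,dx\,dt+\int\zeta(0)\,\chi^0\,dx
 &=-\int_0^T\!\!\int\zeta\,V\,|\nabla\chi|\,dt\label{velocity}
\end{align}
for all $\xi\in C_c^\infty(Q,\R^d)$ and $\zeta\in C_c^\infty([0,T)\times\R^d)$, and if the
generalized mean curvature, which by \eqref{motion} is $H=V+\Lambda$, lies in
$L^2(|\nabla\chi|\,dt)$ and satisfies
\begin{equation}\label{average}
 \Lambda=\frac{\int H\,|\nabla\chi|}{\int|\nabla\chi|}\qquad\text{for a.e.\ }t.
\end{equation}
\end{defn}

As in \cite{LS}, the limit is identified under the convergence assumption
\begin{equation}\label{conv}
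 \int_0^TE_h(\chi^h)\,dt\to\int_0^TE(\chi)\,dt .
\end{equation}

\subsection{Minimizing movements interpretation}

For phases $\chi,\tilde\chi$ and $\xi\in C_c^\infty(\R^d,\R^d)$ we put
$\chi_s:=\chi\circ(\mathrm{id}+s\xi)^{-1}$ and define the first variation
\[
 \delta_h(\chi,\tilde\chi;\xi):=\frac{d}{ds}\Big|_{s=0}
 \big(E_h(\chi_s)+D_h(\chi_s-\tilde\chi)\big).
\]
This derivative exists and is computed in Lemma \ref{lem:var}.

\begin{lem}[Energy-dissipation estimate and Euler--Lagrange equation]\label{lem:MM}
For all $N,n\ge1$ and $\xi\in C_c^\infty(\R^d,\R^d)$, the iterates of Algorithm
\ref{algo1} satisfy
\begin{gather}
 E_h(\chi^N)+\sum_{n=1}^ND_h(\chi^n-\chi^{n-1})\le E_h(\chi^0)\le E(\chi^0),\label{ED}\\
 \delta_h(\chi^n,\chi^{n-1};\xi)+\frac{2\lambda_n-1}{\h}\int\chi^n\,\nabla\cdot\xi\,dx=0.
 \label{EL}
\end{gather}
\end{lem}

\begin{proof}
For every phase $\chi$, the quadratic terms cancel and leave
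\begin{equation}\label{linear}
 E_h(\chi)+D_h(\chi-\chi^{n-1})=\frac1\h\int\chi\,(1-2\phi)\,dx+D_h(\chi^{n-1}).
\end{equation}
After adding $\frac{2\lambda_n-1}{\h}\int\chi\,dx$, the integrand becomes
$\frac2\h\chi(\lambda_n-\phi)$, which $\chi^n$ minimizes pointwise. Comparison with
$\chi^n_s$ gives \eqref{EL}. Comparison with $\chi^{n-1}$, which has the same volume, and
summation give the first inequality in \eqref{ED}. For the second, write
\begin{equation}\label{translate}
 E_h(\chi)=\frac1{2\h}\int G_1(z)\int|\chi(x+\h z)-\chi(x)|\,dx\,dz.
\end{equation}
The inner integral is at most $\h\int|z\cdot\nu|\,|\nabla\chi|$, and
$\frac12\int G_1(z)|z_1|\,dz=c_0$.
\end{proof}

We now express $\delta_h$ in terms of $u$. Let $\gamma$ be the standard Gaussian measure
on $\R^d$. Since $G_{h/2}$ has variance $h$, differentiating the kernel gives
\begin{equation}\label{moments}
 \big(u,\ \h\,\nabla u,\ h\nabla^2u\big)(x)
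 =\int\chi(x+\h z)\,\big(1,\ z,\ z\otimes z-\mathrm{Id}\big)\,d\gamma(z).
\end{equation}
If $b$ is $\{0,1\}$-valued with $\int b\,d\gamma=s$, and if $\int k\,d\gamma=0$, then
Cauchy--Schwarz gives
\begin{equation}\label{cov}
 \Big|\int b\,k\,d\gamma\Big|=\Big|\int(b-s)\,k\,d\gamma\Big|
 \le\sqrt{s(1-s)}\,\|k\|_{L^2(\gamma)}.
\end{equation}
Let $\Phi$ be the standard normal distribution function. The \emph{Gaussian isoperimetric
function} is $I:=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

\begin{lem}[Gradient bound; cf.\ \cite{BL}]\label{lem:grad}
For every phase,
\begin{equation}\label{grad}
 h\,|\nabla u|^2\le I(u)^2\le u(1-u)=\h\,e .
\end{equation}
\end{lem}

\begin{proof}
Unless $u\equiv0$, we have $0<u<1$ everywhere. Fix $x$ and a unit vector $\theta$. Put
$a:=-\Phi^{-1}(u(x))$ and $b(z):=\one_{\{z\cdot\theta>a\}}$, so that
$\int b\,d\gamma=u(x)$. Integrating the pointwise inequality
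$(z\cdot\theta-a)\big(\chi(x+\h z)-b(z)\big)\le0$, we obtain
\[
 \h\,\theta\cdot\nabla u(x)\le\int b(z)\,z\cdot\theta\,d\gamma(z)=\Phi'(a)=I(u(x)).
\]
This is the first inequality. The second is \eqref{cov} with $k(z)=z\cdot\theta$.
\end{proof}

\begin{lem}[First variation]\label{lem:var}
Let $\chi,\tilde\chi$ be phases with $E_h(\chi)\le M$. Set
\[
 v:=\frac{u-\tilde u}{h},\qquad
 w^2:=\h\int v^2\,dx=\frac{D_h(\chi-\tilde\chi)}h,\qquad
 \|\xi\|:=\|\xi\|_{W^{1,\infty}}+\|\nabla^2\xi\|_{L^2},
\]
with $w\ge0$. Then
\begin{equation}\label{var}
 \delta_h(\chi,\tilde\chi;\xi)
 =\int\Big(e\,\nabla\cdot\xi-2\h\,\nabla u\cdot\nabla\xi\,\nabla u
 -2\h\,v\,\xi\cdot\nabla u\Big)dx+\rho,
\end{equation}
where $|\rho|\le C(d,M)\,h^{1/4}(1+w)\|\xi\|$. In particular,
\begin{equation}\label{varbound}
 h\,\delta_h(\chi,\tilde\chi;\xi)^2\le C(d,M)\big(h+D_h(\chi-\tilde\chi)\big)\|\xi\|^2.
\end{equation}
\end{lem}

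\begin{proof}
\textit{Step 1: The variation of $u$.} By a change of variables,
\[
 G_{h/2}\ast\chi_s(x)=\int\chi(y)\,G_{h/2}(x-y-s\xi(y))\det(\mathrm{Id}+s\nabla\xi(y))\,dy.
\]
This function and its $s$-derivative have Gaussian decay in $x$, uniformly for small $s$,
which justifies differentiating $E_h$ and $D_h$ under the integral. Its derivative at
$s=0$ is
\[
 \dot u(x)=\int\chi(x+\h z)\,k(x,z)\,d\gamma(z),\qquad
 k(x,z):=(\nabla\cdot\xi)(x+\h z)-\frac{\xi(x+\h z)\cdot z}{\h}.
\]
Integration by parts in $z$ shows that $k(x,\cdot)$ has $\gamma$-mean zero. The same is
then true of
\[
 k_1:=k+\frac{\xi(x)\cdot z}{\h}\qquad\text{and}\qquad
 k_2:=k_1+\nabla\xi(x):(z\otimes z-\mathrm{Id}).
\]
Taylor's formula with integral remainder gives
\[
 |k_1(x,z)|\le C(1+|z|^2)\|\nabla\xi\|_\infty,\qquad
 \|k_2(\cdot,z)\|_{L^2}\le C\h\,(|z|+|z|^3)\|\nabla^2\xi\|_{L^2}.
\]
Put $\rho_j(x):=\int\chi(x+\h z)\,k_j(x,z)\,d\gamma(z)$. By \eqref{moments},
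\[
 \dot u=-\xi\cdot\nabla u+\rho_1=-\xi\cdot\nabla u-h\,\nabla\xi:\nabla^2u+\rho_2 .
\]
Since $\int u(1-u)\,dx\le M\h$, inequality \eqref{cov} and, for $\rho_2$, Cauchy--Schwarz
in $x$ yield
\[
 \|\rho_1\|_{L^2}\le Ch^{1/4}\|\xi\|,\qquad \|\rho_2\|_{L^1}\le Ch^{3/4}\|\xi\|.
\]

\step{Step 2: The variations of $D_h$ and $E_h$.} The variation of the dissipation is
\[
 2\h\int v\,\dot u\,dx=-2\h\int v\,\xi\cdot\nabla u\,dx+O\big(\h\,w\|\xi\|\big).
\]
The variation of the energy is $\frac1\h\int(1-2u)\,\dot u\,dx$. Up to
$O(h^{1/4}\|\xi\|)$, it equals
\begin{multline*}
 -\int\xi\cdot\nabla e\,dx-\h\int(1-2u)\,\nabla\xi:\nabla^2u\,dx\\
 =\int\Big(e\,\nabla\cdot\xi-2\h\,\nabla u\cdot\nabla\xi\,\nabla u\Big)dx
 +\h\int(1-2u)\,\nabla(\nabla\cdot\xi)\cdot\nabla u\,dx .
\end{multline*}
By \eqref{grad} we have $\h\int|\nabla u|^2dx\le M$, so the last term is also
$O(h^{1/4}\|\xi\|)$. This proves \eqref{var}. The same bound shows that the integral in
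\eqref{var} is $O((1+w)\|\xi\|)$, and \eqref{varbound} follows.
\end{proof}

\subsection{Main result}

\begin{thm}[Laux and Swartz \cite{LS}]\label{thm1}
Let $T<\infty$, and let $\chi^0$ be a phase of volume $1$ with $E(\chi^0)<\infty$. Every
sequence $h\downarrow0$ has a subsequence along which the functions $\chi^h$ of Algorithm
\ref{algo1} converge in $L^1(Q)$ to some $\chi$. If \eqref{conv} holds, then $\chi$ is a
solution of volume-preserving mean-curvature flow with initial data $\chi^0$ in the sense
of Definition \ref{def1}.
\end{thm}

We deduce the theorem from four propositions, which are proved in the next three
subsections. Two of them use only the following property of $\chi^h$.

\begin{defn}\label{def:controlled}
For a sequence $h\downarrow0$, let $\chi^h$ be the piecewise constant interpolation of
arbitrary phases $\chi^0,\chi^1,\dots$, where $\chi^0$ does not depend on $h$. We call the
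sequence \emph{controlled} if there are $M,R<\infty$, independent of $h$, such that
$\chi^h(t)=0$ outside $B_R$ for $t<T$ and
\begin{equation}\label{controlled}
 \max_{nh<T}E_h(\chi^n)\le M,\qquad\sum_{0<nh<T}D_h(\chi^n-\chi^{n-1})\le M .
\end{equation}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{ED} and Proposition \ref{prop:tight}, the sequence is controlled. Proposition
\ref{prop:comp} provides a subsequence and a limit $\chi$ with $E(\chi(t))\le E(\chi^0)$
for a.e.\ $t$. The $L^1$-convergence also gives $\int\chi(t)\,dx=1$ for a.e.\ $t$.

Let $\Lambda^h:=(2\lambda_n-1)/(c_0\h)$ on $[nh,(n+1)h)$ for $n\ge1$, and $\Lambda^h:=0$ on
$[0,h)$. By Proposition \ref{prop:lambda}, $\Lambda^h\rightharpoonup\Lambda$ in $L^2(0,T)$
along a further subsequence. For $\xi\in C_c^\infty(Q,\R^d)$ we have
\[
 \int\chi^h\,\nabla\cdot\xi\,dx\to\int\chi\,\nabla\cdot\xi\,dx
 =-\int\xi\cdot\nu\,|\nabla\chi|
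\]
boundedly and in $L^1(0,T)$, hence in $L^2(0,T)$.

Now assume \eqref{conv}. Proposition \ref{prop:conv} gives a velocity $V$ satisfying
\eqref{velocity}, together with the limit of the first term in \eqref{EL}. Integrating
\eqref{EL} in time, letting $h\to0$ and dividing by $c_0$, we obtain \eqref{motion}.

Since $E(\chi(t))$ is bounded, $H=V+\Lambda$ lies in $L^2(|\nabla\chi|\,dt)$. In
\eqref{velocity} take $\zeta(t,x)=g(t)$ for $x$ near $\overline B_R$, with
$g\in C_c^\infty(0,T)$ arbitrary. The left-hand side is $\int g'\,dt=0$, so
$\int V\,|\nabla\chi|=0$ for a.e.\ $t$. As a set of volume $1$ has positive perimeter, this
is \eqref{average}.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2}-estimate for Lagrange multipliers}

We confine the phases first. This requires no information on the thresholds.

\begin{prop}[Tightness]\label{prop:tight}
If $\chi^0$ vanishes outside $B_{R_0}$, then all iterates of Algorithm \ref{algo1} vanish
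outside $\overline B_{3R_0}$.
\end{prop}

\begin{proof}
Let $A$ be an open half space disjoint from $B_{R_0}$, and let $x'$ be the mirror image of
$x$ in $\partial A$. We claim that $\chi^n(x)\le\chi^n(x')$ for all $x\in A$. This is
trivial for $n=0$. If it holds for $n-1$, then for $x\in A$
\[
 \phi(x')-\phi(x)=\int_A\big(G_h(x-y)-G_h(x-y')\big)
 \big(\chi^{n-1}(y')-\chi^{n-1}(y)\big)\,dy\ge0,
\]
and thresholding at any level preserves this inequality.

Suppose that $\chi^n(x)=1$ and $|y|<|x|-2R_0$. Every point of $B_{R_0}$ is closer to $y$
than to $x$. The claim thus applies to $A=\{z:|z-x|<|z-y|\}$ and gives $\chi^n(y)=1$.
Hence $\{\chi^n=1\}$ contains $B_{|x|-2R_0}$. Its volume is $1\le|B_{R_0}|$, so
$|x|\le3R_0$.
\end{proof}

\begin{prop}[$L^2$-estimate]\label{prop:lambda}
The threshold values satisfy $\sum_{0<nh<T}(2\lambda_n-1)^2\le C$.
\end{prop}

\begin{proof}
Fix $\xi\in C_c^\infty(\R^d,\R^d)$ with $\xi(x)=x$ on $B_{3R_0}$. Then
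$\int\chi^n\,\nabla\cdot\xi\,dx=d$. Thus \eqref{EL} and \eqref{varbound} give
$(2\lambda_n-1)^2\le C\big(h+D_h(\chi^n-\chi^{n-1})\big)$. Sum over $n$ and use \eqref{ED}.
\end{proof}

\subsection{Compactness}

We use the two primitives
\[
 F(s):=\int_0^s\frac{r(1-r)}{I(r)}\,dr,\qquad K(s):=2\int_0^sI(r)\,dr .
\]
Substituting $r=\Phi(a)$, integrating by parts twice and using $\Phi''=-a\Phi'$, we find
\[
 F(1)=\int_\R\Phi(1-\Phi)\,da=\int_\R\Phi''\,(1-2\Phi)\,da
 =2\int_\R(\Phi')^2\,da=K(1)=c_0 .
\]
So $F$ and $K$ are homeomorphisms of $[0,1]$ onto $[0,c_0]$, smooth in the interior. Also
$I'=-\Phi^{-1}$, so that $\int_0^1(I')^2dr=\int_\R a^2\Phi'\,da=1$. Hence
$|I(s)-I(\tilde s)|\le|s-\tilde s|^{1/2}$ and
\begin{equation}\label{taylorK}
 |K(s)-K(\tilde s)-2I(s)(s-\tilde s)|\le2|s-\tilde s|^{3/2}
 \qquad\text{for }s,\tilde s\in[0,1].
\end{equation}
Define the approximate normal by $\nu^h:=\h\,\nabla u^h/I(u^h)$, and by $\nu^h:=0$ at
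times when $u^h\equiv0$. By \eqref{grad},
\begin{equation}\label{normal}
 |\nu^h|\le1,\qquad\nabla F(u^h)=\nu^he^h,\qquad|\nabla K(u^h)|\le2e^h .
\end{equation}
From now on, integrals over subsets of $Q$ without a displayed measure are taken with
respect to $dx\,dt$.

\begin{prop}[Compactness]\label{prop:comp}
Every controlled sequence has a subsequence along which $\chi^h\to\chi$ in $L^1(Q)$ and
$u^h\to\chi$ a.e., for some $\chi\colon Q\to\{0,1\}$. We have $E(\chi(t))\le M$ for a.e.\
$t$, and the measure $\mu:=c_0|\nabla\chi|\,dt$ satisfies
\begin{equation}\label{lsc}
 \mu(U)\le\liminf_{h\to0}\int_Ue^h\qquad\text{for all open }U\subset Q .
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: A chain rule in time.} By \eqref{controlled},
\begin{equation}\label{bounds}
 \int_Qe^h\le MT,\qquad\int_Q\h\,(\partial_t^hu^h)^2\le M .
\end{equation}
By \eqref{taylorK}, the remainder $r^h:=\partial_t^hK(u^h)-2I(u^h)\,\partial_t^hu^h$
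satisfies $|r^h|\le2\h\,|\partial_t^hu^h|^{3/2}$. Therefore
\begin{equation}\label{chain}
 \partial_t^hK(u^h)=2I(u^h)\,\partial_t^hu^h+r^h,\qquad
 \int_Q|r^h|^{4/3}\le CMh^{1/6}\to0 .
\end{equation}

\step{Step 2: Convergence.} By \eqref{grad}, \eqref{bounds} and Cauchy--Schwarz,
$I(u^h)\,\partial_t^hu^h$ is bounded in $L^1(Q)$. So $\partial_t^hK(u^h)$ is bounded in
$L^1((0,T)\times B)$ for every ball $B$. This norm dominates the variation in time of the
piecewise constant function $K(u^h)$ on $(0,T-h)\times B$. Together with \eqref{normal},
this shows that $K(u^h)$ is bounded in $BV_{\mathrm{loc}}(Q)$. Along a subsequence
$K(u^h)$ converges a.e., and hence $u^h\to\chi$ a.e.\ for some $\chi$. Since
$\int_Qu^h(1-u^h)\le MT\h$, the limit takes values in $\{0,1\}$.

For $\zeta\in C_c^\infty(Q)$ we have
$\int_Q(\chi^h-u^h)\zeta=\int_Q\chi^h(\zeta-G_{h/2}\ast\zeta)\to0$. Thus $\chi^h\to\chi$
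weakly-$\ast$ in $L^\infty(Q)$. In particular $\chi$ vanishes outside $B_R$, and
\[
 \int_Q|\chi^h-\chi|=\int_{(0,T)\times B_R}(\chi^h-\chi)(1-2\chi)\to0 .
\]

\step{Step 3: Lower bound.} We have $F(u^h)\to c_0\chi$ boundedly and a.e., and
$|\nabla F(u^h)|\le e^h$. Lower semicontinuity of the total variation gives \eqref{lsc}
when applied on $U$, and $E(\chi(t))\le M$ when applied at a fixed time.
\end{proof}

\subsection{Convergence}

\begin{prop}[Mean curvature and normal velocity]\label{prop:conv}
Let a controlled sequence converge as in Proposition \ref{prop:comp} and satisfy
\eqref{conv}. Then there is $V\in L^2(\mu)$ satisfying \eqref{velocity}, and for all
$\xi\in C_c^\infty(Q,\R^d)$
\[
 \int_0^T\delta_h\big(\chi^h(t),\chi^h(t-h);\xi(t)\big)\,dt\to
 \int\big(\nabla\cdot\xi-\nu\cdot\nabla\xi\,\nu-V\,\xi\cdot\nu\big)\,d\mu .
\]
\end{prop}

\begin{proof}
\textit{Step 1: The normal.} Assumption \eqref{conv} says that $\int_Qe^h\to\mu(Q)$. By
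\eqref{lsc} and the portmanteau theorem,
\begin{equation}\label{narrow}
 \int_Q\zeta\,e^h\to\int\zeta\,d\mu\qquad\text{for all bounded continuous }\zeta .
\end{equation}
Moreover $\nu^he^h=\nabla F(u^h)\to c_0\nabla\chi=\nu\mu$ in distributions. Since
$|\nu^h|\le1$ and $|\nu|=1$, we obtain for every $\eta\in C_c^\infty(Q,\R^d)$
\begin{equation}\label{tilt}
 \int_Q|\nu^h-\eta|^2e^h\le\int_Q\big(1-2\eta\cdot\nu^h+|\eta|^2\big)e^h
 \to\int|\nu-\eta|^2\,d\mu .
\end{equation}

\step{Step 2: The velocity.} Let $\zeta\in C_c^\infty([0,T)\times\R^d)$, extended by zero
for $t\ge T$. Summation by parts gives
\[
 \int_Q\zeta\,\partial_t^hK(u^h)=-\int_Q\frac{\zeta(t+h)-\zeta(t)}h\,K(u^h)
 -\frac1h\int_0^h\!\!\int\zeta\,K(G_{h/2}\ast\chi^0)\,dx\,dt .
\]
By \eqref{chain} it follows that
\[
 \lim_{h\to0}\int_Q2\zeta\,I(u^h)\,\partial_t^hu^h
 =-c_0\Big(\int_Q\partial_t\zeta\,\chi+\int\zeta(0)\,\chi^0\,dx\Big)=:L(\zeta).
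\]
Cauchy--Schwarz together with \eqref{grad}, \eqref{bounds} and \eqref{narrow} shows that
$|L(\zeta)|\le2\sqrt M\,\|\zeta\|_{L^2(\mu)}$. By the Riesz representation theorem,
$L(\zeta)=\int\zeta V\,d\mu$ for some $V\in L^2(\mu)$. This is \eqref{velocity}.

\step{Step 3: The products.} Let $(p^h,p)$ stand for either $(\partial_t^hu^h,V)$ or
$(\partial_iu^h,\nu_i)$. In both cases
\[
 \int_Q\h\,(p^h)^2\le C\qquad\text{and}\qquad
 2I(u^h)\,p^h\to p\,\mu\quad\text{in distributions.}
\]
In the first case this is \eqref{bounds} and Step 2. In the second it follows from
\eqref{grad} and $2I(u^h)\,\partial_iu^h=\partial_iK(u^h)$. We claim that
\begin{equation}\label{product}
 2\h\,p^h\,\nabla u^h=2I(u^h)\,p^h\,\nu^h\to p\,\nu\,\mu\quad\text{in distributions.}
\end{equation}
Let $\zeta\in C_c^\infty(Q)$ and $\eta\in C_c^\infty(Q,\R^d)$. The convergence holds if
$\nu^h$ and $\nu$ are both replaced by $\eta$. Hence, by Cauchy--Schwarz, \eqref{grad} and
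\eqref{tilt},
\begin{align*}
 &\limsup_{h\to0}\Big|\int_Q2\zeta\,I(u^h)\,p^h\,\nu^h-\int\zeta\,p\,\nu\,d\mu\Big|\\
 &\qquad\le\|\zeta\|_\infty\Big(\limsup_{h\to0}\int_Q2I(u^h)\,|p^h|\,|\nu^h-\eta|
 +\int|p|\,|\nu-\eta|\,d\mu\Big)
 \le C\,\|\zeta\|_\infty\|\nu-\eta\|_{L^2(\mu)},
\end{align*}
with $C$ independent of $\eta$. Since $C_c^\infty(Q,\R^d)$ is dense in $L^2(\mu,\R^d)$,
\eqref{product} follows.

Finally, integrate \eqref{var} in time, with $v=\partial_t^hu^h$. The remainder is
$O(h^{1/4})$ because $\int_0^Tw^2\,dt\le M$. The first term converges by \eqref{narrow},
and the other two by \eqref{product}.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Mean-curvature flow with external force}\label{sec:force}

\subsection{Algorithm and main result}

The second scheme of \cite{LS} shifts the threshold, following Mascarenhas \cite{Mas}.

\begin{algo}\label{algo2}
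From a phase $\chi^{n-1}$, compute $\phi:=G_h\ast\chi^{n-1}$, and let $\chi^n$ be the
characteristic function of $\{\phi>\frac12-\frac{c_0}2\h\,f(nh,\cdot)\}$.
\end{algo}

\begin{thm}\label{thm2}
Let $T<\infty$, let $\chi^0$ be a phase with $E(\chi^0)<\infty$, and let
$f\in C^1([0,T]\times\R^d)$ be bounded from above. Along a subsequence, the functions
$\chi^h$ of Algorithm \ref{algo2} converge in $L^1(Q)$ to some $\chi$. If \eqref{conv}
holds, then there is $V\in L^2(|\nabla\chi|\,dt)$ such that \eqref{velocity} holds and
\eqref{motion} holds with $-f$ in place of $\Lambda$.
\end{thm}

\begin{rem}\label{rem:f}
The statement in \cite{LS} asks only that $f$ be smooth, while its proof uses
$\|f\|_\infty<\infty$. Some bound is necessary: for $f=|x|^2$ the first iterate has
infinite volume.
\end{rem}

\subsection{Compactness and convergence}

Reflection is not available when $f$ depends on $x$. As in \cite{LS}, we compare with a
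half space instead.

\begin{lem}\label{lem:half}
If a phase $\chi$ vanishes outside $\overline B_r$ and $0\le\beta\le\frac14$, then
$\{G_h\ast\chi>\frac12-\beta\}\subset\overline B_{r+C\beta\h}$ with a universal constant
$C$.
\end{lem}

\begin{proof}
Let $x$ belong to this set, with $|x|>r$. Since $\chi$ vanishes on
$\{y:y\cdot x>r|x|\}$, we have
$\frac12-\beta<G_h\ast\chi(x)\le\Phi\big((r-|x|)/\sqrt{2h}\big)$. Hence
$|x|-r<\sqrt{2h}\,\Phi^{-1}(\frac12+\beta)\le C\beta\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For small $h$, Lemma \ref{lem:half} with $\beta=\frac{c_0}2\h\sup f_+$ shows that the
radius grows by at most $Ch$ per step. So the phases stay in a fixed ball $B_R$ up to time
$T$. By \eqref{linear}, $\chi^n$ minimizes
\[
 E_h(\chi)+D_h(\chi-\chi^{n-1})-c_0\int f(nh)\,\chi\,dx .
\]
Comparing with $\chi^{n-1}$ and summing by parts, we get for $Nh<T$
\[
 E_h(\chi^N)+\sum_{n=1}^ND_h(\chi^n-\chi^{n-1})
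 \le E(\chi^0)+c_0|B_R|\big(2\sup|f|+T\sup|\partial_tf|\big),
\]
with suprema over $[0,T]\times B_R$. The sequence is therefore controlled, and Proposition
\ref{prop:comp} applies. The Euler--Lagrange equation is
\[
 \delta_h(\chi^n,\chi^{n-1};\xi)=c_0\int\chi^n\,\nabla\cdot\big(f(nh)\,\xi\big)\,dx .
\]
The time integral of the right-hand side tends to $-\int f\,\xi\cdot\nu\,d\mu$. Under
\eqref{conv}, Proposition \ref{prop:conv} provides $V$ and the limit of the left-hand side.
\end{proof}

\section{Grain growth in polycrystals}\label{sec:crystal}

\subsection{Preliminaries}

A \emph{partition} is a vector $\chi=(\chi_0,\dots,\chi_P)$ of characteristic functions
with sum $1$ such that the grains $\chi_1,\dots,\chi_P$ are phases. The crystal is
$\chi_*:=1-\chi_0$, and $\chi_S:=\sum_{i\in S}\chi_i$ for a set $S$ of indices. The matrix
$\sigma=(\sigma_{ij})_{i,j=0}^P$ of surface tensions is symmetric, zero on the diagonal and
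positive off it, with $\sigma_{0i}=1$ for $i\ge1$. We assume that
\begin{gather}
 \sigma_{ij}<\sigma_{ik}+\sigma_{kj}\quad\text{for distinct }i,j,k\in\{0,\dots,P\},
 \label{triangle}\\
 \sigma\text{ is negative definite on }(1,\dots,1)^\perp\subset\R^{P+1}.\label{negative}
\end{gather}
In particular $\sigma_{ij}<2$.

\begin{rem}\label{rem:sigma}
In \cite{LS}, negative definiteness is assumed for the block $i,j\ge1$, and
\eqref{negative} is stated as a consequence and then used. We assume \eqref{negative}
directly because the implication can fail. Take $P=5$, with $\sigma_{ij}=1$ for distinct
indices in the same group $\{1,2,3\}$ or $\{4,5\}$, and $\sigma_{ij}=0.585$ between the
groups. Then \eqref{triangle} holds. The block acts as $-\mathrm{Id}$ on vectors with zero
sum in each group, and its form equals $-0.12$ at $(2,2,2,-3,-3)$, so it is negative
definite on $(1,\dots,1)^\perp$. But the full form equals $1.92$ at
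$(-2,12,12,12,-17,-17)$.
\end{rem}

With $u=G_{h/2}\ast\chi$, the energy and dissipation of \cite{EO,LS} are
\[
 \cE_h(\chi):=\frac1\h\int u\cdot\sigma u\,dx,\qquad
 \cD_h(\chi-\tilde\chi):=-\frac1\h\int(u-\tilde u)\cdot\sigma(u-\tilde u)\,dx .
\]
For a partition into sets of finite perimeter and $i\ne j$, let $\Sigma_{ij}$ be the
intersection of the reduced boundaries of the $i$-th and $j$-th sets. We use the standard
facts (see \cite[Section 4.4]{AFP} or \cite[Chapter 29]{Maggi}) that the $\Sigma_{ij}$ with
$i<j$ are disjoint and that
\begin{equation}\label{interfaces}
 |\nabla\chi_S|=\sum_{i\in S,\ j\notin S}\mathcal H^{d-1}|_{\Sigma_{ij}} .
\end{equation}
For a time-dependent partition we put
$\mu_{ij}:=c_0\,\mathcal H^{d-1}|_{\Sigma_{ij}}\,dt$ and $\mu_{ii}:=0$. The inner normal
of $\chi_i$ is denoted by $\nu_i$.

\subsection{Algorithm and main result}

The following scheme is attributed in \cite{LS} to Esedo\u{g}lu and Jin.

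\begin{algo}\label{algo3}
From a partition $\chi^{n-1}$ whose crystal has volume $1$, compute $\chi^n$ as follows.
\begin{enumerate}
\item Convolution: $\phi_i:=\sum_{j=0}^P\sigma_{ij}\,G_h\ast\chi_j^{n-1}$ and
$\psi:=\max_{i\ge1}(\phi_0-\phi_i)$.
\item Threshold value: choose $\lambda_n$ with $|\{\psi>-\lambda_n\}|=1$.
\item Thresholding: assign each point of $\{\psi>-\lambda_n\}$ to a grain $i\ge1$ with
minimal $\phi_i$, breaking ties measurably. Assign all other points to the air, $i=0$.
\end{enumerate}
\end{algo}

For $i\ge1$ we have
\begin{equation}\label{psi}
 \phi_0-\phi_i=\sum_{j\ge1}(2-\sigma_{ij})\,G_h\ast\chi_j^{n-1}-1 .
\end{equation}
These functions are analytic, exceed $-1$ and tend to $-1$ at infinity. As before,
$\lambda_n$ exists and the new crystal is bounded.

\begin{thm}\label{thm3}
Let $T<\infty$, let $\sigma$ be as above, and let $\chi^0$ be a partition into sets of
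finite perimeter with $\int\chi_*^0\,dx=1$. Along a subsequence, the functions $\chi^h$ of
Algorithm \ref{algo3} satisfy $\chi^h-\chi\to0$ in $L^1(Q)$, where for a.e.\ $t$ the limit
is a partition into sets of finite perimeter with $\int\chi_*\,dx=1$. If
\begin{equation}\label{conv3}
 \int_0^T\cE_h(\chi^h)\,dt\to\sum_{i,j=0}^P\sigma_{ij}\,\mu_{ij}(Q),
\end{equation}
then each $\chi_i$ has a normal velocity $V_i\in L^2(|\nabla\chi_i|\,dt)$ in the sense of
\eqref{velocity}, and there is $\Lambda\in L^2(0,T)$ such that
\begin{equation}\label{motion3}
 \sum_{i,j=0}^P\sigma_{ij}\int\big(\nabla\cdot\xi-\nu_i\cdot\nabla\xi\,\nu_i
 -V_i\,\xi\cdot\nu_i\big)\,d\mu_{ij}
 =2c_0\int_0^T\Lambda\int\xi\cdot\nu_0\,|\nabla\chi_0|\,dt
\end{equation}
for all $\xi\in C_c^\infty(Q,\R^d)$.
\end{thm}

This is the total-volume preserving mean-curvature flow of \cite{LS}. By
\eqref{interfaces}, the area measure of $\Sigma_{ij}$ is
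$\frac12(|\nabla\chi_i|+|\nabla\chi_j|-|\nabla(\chi_i+\chi_j)|)$. The factor $\frac12$
appears in the energy and the convergence propositions of \cite{LS}, though it is omitted
in the displayed definition there.

\subsection{Compactness and convergence}

The multi-phase functionals are linear combinations of two-phase ones. We can therefore
apply the results of Section \ref{sec:vol} to each union of grains.

\begin{proof}[Proof of Theorem \ref{thm3}]
\textit{Step 1: Reduction to two phases.} For $S\subset\{0,\dots,P\}$ let
$\kappa^S_{ij}:=|\one_S(i)-\one_S(j)|$. For $i\neq j$, the matrix
$\kappa^{\{i\}}+\kappa^{\{j\}}-\kappa^{\{i,j\}}$ equals $2$ at $(i,j)$ and $(j,i)$ and
vanishes elsewhere. Also, $\kappa^S$ is unchanged if $S$ is replaced by its complement.
Hence $\sigma=\sum_Sa_S\kappa^S$ with real coefficients $a_S$, where from now on $S$ runs
over the subsets of $\{1,\dots,P\}$. We have $u\cdot\kappa^Su=2u_S(1-u_S)$, and
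$\omega\cdot\kappa^S\omega=-2\omega_S^2$ whenever $\sum_i\omega_i=0$. Thus
\[
 \cE_h(\chi)=2\sum_Sa_SE_h(\chi_S),\qquad
 \cD_h(\chi-\tilde\chi)=2\sum_Sa_SD_h(\chi_S-\tilde\chi_S).
\]
Up to a term independent of $\chi$, the functional
$\cE_h(\chi)+\cD_h(\chi-\chi^{n-1})-\frac{2\lambda_n}\h\int\chi_*\,dx$ equals
$\frac2\h\int(\chi\cdot\phi-\lambda_n\chi_*)\,dx$, whose integrand $\chi^n$ minimizes
pointwise. As in Lemma \ref{lem:MM}, we obtain
\begin{gather}
 \cE_h(\chi^N)+\sum_{n=1}^N\cD_h(\chi^n-\chi^{n-1})\le2\sum_S|a_S|\,E(\chi^0_S),\notag\\
 \sum_Sa_S\,\delta_h(\chi_S^n,\chi_S^{n-1};\xi)
 =\frac{\lambda_n}\h\int\chi_*^n\,\nabla\cdot\xi\,dx .\label{EL3}
\end{gather}
Positivity of the surface tensions gives $E_h(\chi_S)\le C\cE_h(\chi)$, and
\eqref{negative} gives $D_h(\chi_S-\tilde\chi_S)\le C\cD_h(\chi-\tilde\chi)$. So all
$\chi_S^h$ satisfy \eqref{controlled} with some $M\ge1$.

\step{Step 2: The multipliers.} We show that
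\begin{equation}\label{lambda3}
 \sum_{0<nh<T}\lambda_n^2\le C .
\end{equation}
Fix $n$, and let $g(s):=\int\chi_*^n\,G_s\ast\chi_*^n\,dx=1-\sqrt s\,E_s(\chi_*^n)$. For
small $h$, choose an integer $m$ with $\frac1{4M}\le m\h\le\frac1{2M}$. The triangle
inequality in \eqref{translate} gives $E_{m^2h}\le E_h$, as in \cite{EO}. Hence
$g(m^2h)\ge\frac12$, whereas $g(1)\le(4\pi)^{-d/2}<\frac13$. By the mean value theorem,
$-g'(s)\ge\frac16$ for some $s\in((4M)^{-2},1)$. The field $\xi:=-\nabla G_s\ast\chi_*^n$
then satisfies
\[
 \int\chi_*^n\,\nabla\cdot\xi\,dx=-g'(s)\ge\tfrac16,\qquad\|\xi\|\le C(d,M),
\]
the latter by Young's inequality. Both properties persist if we cut $\xi$ off far from the
crystal. Now \eqref{EL3} and \eqref{varbound} give
$\lambda_n^2\le C\big(h+\sum_SD_h(\chi_S^n-\chi_S^{n-1})\big)$, and \eqref{lambda3}
follows.

\step{Step 3: Tightness.} Here we follow \cite{LS}. Let $\overline B_{r_n}$ be the smallest
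centered ball containing the $n$-th crystal. If $|y|<|x|-2r_{n-1}$, then
$\psi(y)\ge\psi(x)$ by \eqref{psi}. So if $x$ lies in the new crystal, then so does
$B_{|x|-2r_{n-1}}$, and comparing volumes gives $r_n\le3r_{n-1}$. If $|\lambda_n|\le\frac12$,
then the bound $\psi\le2G_h\ast\chi_*^{n-1}-1$ and Lemma \ref{lem:half} give
$r_n\le r_{n-1}+C\h\,|\lambda_n|$. By \eqref{lambda3}, the number of steps with
$|\lambda_n|>\frac12$ is bounded, and $\sum_{0<nh<T}\h\,|\lambda_n|\le C\sqrt T$. Hence the
radii are bounded and every $\chi_S^h$ is controlled. Proposition \ref{prop:comp} gives the
first assertion of the theorem.

\step{Step 4: Each $\chi_S^h$ satisfies \eqref{conv}.} Let $\tau$ be a symmetric matrix
with nonnegative entries and zero diagonal that satisfies the triangle inequality. We
first check the lower bound of \cite{EO},
\begin{equation}\label{lsc3}
 \liminf_{h\to0}\frac1\h\int_Qu^h\cdot\tau u^h\ge\sum_{i,j}\tau_{ij}\,\mu_{ij}(Q).
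\end{equation}
For fixed $k$, the matrix
$(|\tau_{ki}-\tau_{kj}|)_{ij}=\int_0^\infty\kappa^{\{i\,:\,\tau_{ki}>r\}}\,dr$ is a
nonnegative combination of the $\kappa^S$. It is at most $\tau$ entrywise, with equality in
row and column $k$. So \eqref{lsc} and \eqref{interfaces} give, for open $U\subset Q$ and
all $l$,
\[
 \liminf_{h\to0}\frac1\h\int_Uu^h\cdot\tau u^h
 \ge\sum_{i,j}|\tau_{ki}-\tau_{kj}|\,\mu_{ij}(U)\ge2\tau_{kl}\,\mu_{kl}(U).
\]
The finite measures $\mu_{kl}$ with $k<l$ are mutually singular. Up to arbitrarily small
mass, they are therefore carried by disjoint compact sets, and hence by disjoint open
sets. Summing over these sets proves \eqref{lsc3}.

We now perturb the surface tensions, as in \cite{LO1}. By \eqref{triangle}, we may take
$\tau=\sigma-\varepsilon\kappa^S$ for small $\varepsilon>0$. Subtracting \eqref{lsc3} from
\eqref{conv3} gives $\limsup\int_0^TE_h(\chi_S^h)\,dt\le\int_0^TE(\chi_S)\,dt$. The matching
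lower bound is \eqref{lsc}.

\step{Step 5: Conclusion.} Proposition \ref{prop:conv} now applies to every $\chi_S^h$ and
yields velocities $V_S$. Put $V_i:=V_{\{i\}}$ for $i\ge1$ and $V_0:=-V_{\{1,\dots,P\}}$.
Take the space-time derivatives of the identities $\chi_S=\sum_{k\in S}\chi_k$ and
$\sum_{k=0}^P\chi_k=1$, and restrict these measures to $\Sigma_{ij}$. By
\eqref{interfaces}, only $k=i$ and $k=j$ can contribute. For $i\in S$ and $j\notin S$ we
get
\[
 (V_S,\nu_S)=(V_i,\nu_i)=-(V_j,\nu_j)\qquad\mu_{ij}\text{-a.e.}
\]
The limit in Proposition \ref{prop:conv} for $\chi_S^h$ therefore equals
\[
 \frac12\sum_{i,j}\kappa^S_{ij}\int\big(\nabla\cdot\xi-\nu_i\cdot\nabla\xi\,\nu_i
 -V_i\,\xi\cdot\nu_i\big)\,d\mu_{ij}.
\]
By \eqref{lambda3}, the piecewise constant interpolations of $\lambda_n/(c_0\h)$ converge
weakly in $L^2(0,T)$ to some $\Lambda$ along a subsequence. Moreover
$\int\chi_*^h\,\nabla\cdot\xi\,dx\to\int\xi\cdot\nu_0\,|\nabla\chi_0|$ in $L^2(0,T)$.
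Integrating \eqref{EL3} in time and using $\sum_Sa_S\kappa^S=\sigma$, we obtain
\eqref{motion3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation
and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BL} D.~Bakry and M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an
infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996), 259--281.

\bibitem{BG} G.~Barles and C.~Georgelin, A simple proof of convergence for an approximation
scheme for computing motions by mean curvature, \emph{SIAM J. Numer. Anal.} 32 (1995),
484--500.

\bibitem{EO} S.~Esedo\u{g}lu and F.~Otto, Threshold dynamics for networks with arbitrary
surface tensions, \emph{Comm. Pure Appl. Math.} 68 (2015), 808--864.

\bibitem{Evans} L.~C.~Evans, Convergence of an algorithm for mean curvature motion,
\emph{Indiana Univ. Math. J.} 42 (1993), 533--557.

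\bibitem{FK} W.~M.~Feldman and I.~C.~Kim, Dynamic stability of equilibrium capillary drops,
\emph{Arch. Ration. Mech. Anal.} 211 (2014), 819--878.

\bibitem{Ilm} T.~Ilmanen, Convergence of the Allen--Cahn equation to Brakke's motion by
mean curvature, \emph{J. Differential Geom.} 38 (1993), 417--461.

\bibitem{KK} I.~Kim and D.~Kwon, Volume preserving mean curvature flow for star-shaped
sets, arXiv:1808.04922.

\bibitem{Kr} F.~Kr\"amer, Weighted, multiphase, volume-preserving mean curvature flow as
limit of the MBO scheme on manifolds, arXiv:2508.09064.

\bibitem{KL} D.~Kwon and H.~Liu, Symmetry, separation, and stability for the
volume-preserving mean curvature flow, arXiv:2612.25398.

\bibitem{Laux} T.~Laux, Distributional solutions to mean curvature flow, arXiv:2108.08347.

\bibitem{LO1} T.~Laux and F.~Otto, Convergence of the thresholding scheme for multi-phase
mean-curvature flow, arXiv:1602.05857.

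\bibitem{LO2} T.~Laux and F.~Otto, Brakke's inequality for the thresholding scheme,
arXiv:1708.03071.

\bibitem{LO3} T.~Laux and F.~Otto, The thresholding scheme for mean curvature flow and De
Giorgi's ideas for minimizing movements, arXiv:1910.11442.

\bibitem{LSi} T.~Laux and T.~Simon, Convergence of the Allen--Cahn equation to multi-phase
mean-curvature flow, arXiv:1606.07318.

\bibitem{LS} T.~Laux and D.~Swartz, Convergence of thresholding schemes incorporating bulk
effects, arXiv:1601.02467.

\bibitem{LM} S.~Luckhaus and L.~Modica, The Gibbs--Thompson relation within the gradient
theory of phase transitions, \emph{Arch. Rational Mech. Anal.} 107 (1989), 71--83.

\bibitem{LuSt} S.~Luckhaus and T.~Sturzenhecker, Implicit time discretization for the mean
curvature flow equation, \emph{Calc. Var. Partial Differential Equations} 3 (1995),
253--271.

\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational
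Problems}, Cambridge University Press, 2012.

\bibitem{Mas} P.~Mascarenhas, Diffusion generated motion by mean curvature, CAM Report,
UCLA, 1992.

\bibitem{MBO} B.~Merriman, J.~Bence and S.~Osher, Diffusion generated motion by mean
curvature, CAM Report 92-18, UCLA, 1992.

\bibitem{MM} L.~Modica and S.~Mortola, Un esempio di $\Gamma$-convergenza, \emph{Boll. Un.
Mat. Ital. B (5)} 14 (1977), 285--299.

\bibitem{MSS} L.~Mugnai, C.~Seis and E.~Spadaro, Global solutions to the volume-preserving
mean-curvature flow, arXiv:1502.07232.

\bibitem{RW} S.~J.~Ruuth and B.~T.~R.~Wetton, A simple scheme for volume-preserving motion
by mean curvature, \emph{J. Sci. Comput.} 19 (2003), 373--384.

\end{thebibliography}
\end{document}
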